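\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vr}[1]{\mathsf{#1}}
\newcommand{\add}[2]{$\vr{#1} \mathrel{{+}{=}} #2$}
\newcommand{\sub}[2]{$\vr{#1} \mathrel{{-}{=}} #2$}
\newcommand{\expect}[1]{\textbf{expect} $\vr{#1} = 0$}
\newcommand{\lp}{\textbf{loop}\quad}
\newcommand{\para}[1]{\paragraph*{#1.}}

\title{Equality Problems in Fixed Dimension \\ Vector Addition Systems with States}
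\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equality of reachability sets is a classical undecidable problem for vector addition systems with states (VASS). It is decidable in dimension~$2$, and since Jan\v{c}ar's work of 1995 the smallest dimension known to be undecidable has been~$5$.

We prove three results. First, equality of reachability sets is undecidable in dimension~$4$, even when two of the counters are never decremented. Second, equality of finite reachability sets is complete for the fast-growing class $\FF_d$ in every fixed dimension $d \geq 4$. Third, equality of reachability relations between an initial and a final state is undecidable already in dimension~$3$. The last bound is optimal: equality of relations is decidable exactly in dimensions up to~$2$. For sets, dimension~$3$ is the only one whose decidability is left open.
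\end{abstract}

\section{Introduction}

\para{Context}
A vector addition system with states (VASS) is a finite automaton whose transitions add integer vectors to a tuple of nonnegative counters. The number of counters is its dimension, and corresponds to the number of unbounded places in a Petri net. Whether one configuration is reachable from another is decidable, and Ackermann-complete~\cite{LS19,CO21,Leroux21}.

To compare two systems, such as a design and its simplification, one has to consider all reachable configurations at once. This leads to two problems.
\begin{description}
\item[Set equality] asks whether two VASS, started in a given configuration, reach the same configurations.
\item[Relation equality] asks whether two VASS, seen as procedures with an initial and a final state, relate the same input vectors to the same output vectors.
\end{description}
Rabin proved that containment of reachability sets is undecidable (see~\cite{Baker73}), and Hack extended this to equality~\cite{Hack76}. Both proofs start from Hilbert's tenth problem and use many counters.

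\para{Fixed Dimension VASS}
In dimension~$2$, both reachability sets~\cite{HP79} and reachability relations~\cite{LS04} are effectively semilinear, so both equality problems are decidable. Semilinearity fails in dimension~$3$~\cite{HP79}. Jan\v{c}ar~\cite{Jancar95} gave a direct reduction from Minsky machines, showing that set equality is undecidable in dimension~$5$. To our knowledge, neither problem has been resolved in dimension $3$ or~$4$ since then. Over the same period the reachability problem in low dimensions has seen much progress~\cite{CLLLM20,CO22}, and its \textsc{PSpace}-completeness in dimension~$3$ has just been announced~\cite{three26}. The table shows the situation after this paper.
\begin{center}
\begin{tabular}{r|c|c|}
 & set equality & relation equality \\ \hline
dimension $\leq 2$ & decidable~\cite{HP79} & decidable~\cite{LS04} \\ \hline
dimension $3$ & open & undecidable (Theorem~\ref{th:relations}) \\ \hline
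dimension $4$ & undecidable (Theorem~\ref{th:sets}) & undecidable (Theorem~\ref{th:relations}) \\ \hline
dimension $\geq 5$ & undecidable~\cite{Jancar95} & undecidable \\ \hline
\end{tabular}
\end{center}

\para{Finite Reachability Sets}
Set equality becomes decidable when the two sets are finite, since they can then be listed. Mayr and Meyer~\cite{MM81} proved that this restricted problem is not primitive recursive, and Jan\v{c}ar~\cite{Jancar01} simplified their proof. It is one of the standard Ackermann-complete problems~\cite{Schmitz16}. In fixed dimension, primitive recursive upper bounds follow from bounds on the size of finite reachability sets~\cite{McAloon84,HRHY86,FFSS11}. We know of no matching hardness result in any fixed dimension $d \geq 3$.

\para{Main Results}
Jan\v{c}ar's reduction spends two counters on the simulated machine and three on a record of its computation. Each part appears to need all its counters, which raises the first question.
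\begin{quote}\emph{Is set equality undecidable in some dimension below~$5$?}\end{quote}
Section~\ref{sec:sets} shows that it is undecidable in dimension~$4$. Only two of the four counters are ever decremented, and that number cannot be reduced.

Listing a finite reachability set in dimension $d$ can take time at level $d$ of the fast-growing hierarchy. This alone does not exclude faster ways of comparing two such sets.
\begin{quote}\emph{In fixed dimension, is comparing finite reachability sets as hard as listing them?}\end{quote}
Section~\ref{sec:finite} shows that it is: for each $d \geq 4$ the problem is $\FF_d$-complete.

The last question concerns the first dimension in which semilinearity fails.
\begin{quote}\emph{Is an equality problem undecidable already in dimension~$3$?}\end{quote}
Section~\ref{sec:relations} shows that relation equality is. This settles the decidability of that problem in every dimension.

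\para{Technical Contributions}
All three lower bounds rest on the pattern that Czerwi\'nski, Lasota, Lazi\'c, Leroux and Mazowiecki introduced in~\cite{CLLLM19} and developed for low dimensions in~\cite{CLLLM20}. A counter is weakly multiplied by many fractions greater than~$1$. An error in any multiplication lowers the result irreparably, so one comparison with the known product certifies the whole sequence, together with all the divisibility conditions met on the way.

In their work the VASS makes the comparison itself, so the product has to be known in advance. We let the product be unbounded and leave the comparison to the equality problem. For this we use a device of Jan\v{c}ar~\cite{Jancar95}, in which the second system reaches exactly the outcomes of erroneous runs of the first. The new ingredients are as follows.
\begin{enumerate}
\item In Section~\ref{sec:sets}, the simulated machine is stored in the very number being multiplied. We show that the two fractions $\frac92$ and $\frac43$ suffice for universal computation, so that two exponents describe the product.
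\item In Section~\ref{sec:finite}, the exponents are counted downwards from a huge budget. The same comparison then also certifies the generation of the budget, which can therefore use all $d$ counters.
\item In Section~\ref{sec:relations}, there is room for only one exponent. We use rounded multiplications by one fraction to write digits in a fractional base, square the result, and read its digits by divisions. Squaring aligns a computation history with a shifted copy of itself.
\end{enumerate}

\section{Preliminaries}

\para{Vector Addition Systems with States}
A \emph{$d$-VASS} $\V = (Q,T)$ has a finite set of states $Q$ and a finite set of transitions $T \subseteq Q \times \Z^d \times Q$. A \emph{configuration} $q(\mathbf v)$ consists of a state $q$ and a vector $\mathbf v \in \N^d$. A transition $(q,\mathbf w,q')$ leads from $q(\mathbf v)$ to $q'(\mathbf v+\mathbf w)$ provided that $\mathbf v + \mathbf w \in \N^d$, and a \emph{run} is a sequence of such steps. We write $\Reach_\V(s)$ for the set of configurations reachable from a configuration~$s$.

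\emph{Set equality} asks, given $\V$, $\V'$ and a common configuration $s$, whether $\Reach_\V(s) = \Reach_{\V'}(s)$. \emph{Finite set equality} is its restriction to inputs where both sets are finite. The \emph{reachability relation} from a state $q$ to a state $q'$ consists of the pairs $(\mathbf v, \mathbf v')$ such that $q'(\mathbf v')$ is reachable from $q(\mathbf v)$. \emph{Relation equality} asks, given $\V$, $\V'$ and common states $q$, $q'$, whether the two relations from $q$ to $q'$ coincide. None of our results depends on whether numbers are written in unary or in binary.

\para{Counter Programs}
We describe VASS by programs, much as in~\cite{CLLLM20}. Updates written on one line form one transition. A \textbf{loop} repeats its body any number of times, possibly zero. Each loop has a head state of its own, entered and left by transitions with zero effect.

The command \expect{c} is called a \emph{checkpoint}. It is a transition with zero effect that is \emph{always enabled}, so it merely records an intention. A run is \emph{exact} if, whenever it passes a checkpoint, the counter named there is zero. Otherwise it is \emph{inexact}.

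Algorithm~\ref{alg:mult} is the weak multiplication of~\cite{CLLLM20}, modified so that exact runs also verify a residue modulo~$6$. Proofs omitted from the main text are given in the appendix.

\begin{algorithm}[H]
\caption{Fragment $\mathrm{Mult}(e,\frac ab)$, for $0 \leq e \leq 5$ and coprime $a > b \geq 1$.}
\label{alg:mult}
\begin{algorithmic}[1]
\State \sub{x}{e} \quad \add{y}{e}
\State \lp \sub{x}{6} \quad \add{y}{6}
\State \expect{x}
\State \lp \add{x}{a} \quad \sub{y}{b}
\State \expect{y}
\end{algorithmic}
\end{algorithm}

\begin{claim}\label{cl:mult}
A run of $\mathrm{Mult}(e,\frac ab)$ that starts with $\vr x+\vr y = S$ ends with $\vr x + \vr y \leq \frac ab S$, with equality if and only if it is exact. An exact run from $(S,0)$ exists if and only if $S \equiv e \pmod 6$ and $b \mid S$, and it ends in $(\frac ab S, 0)$.
\end{claim}

\para{Certified Runs}
Call a run \emph{certified} if every run with the same first and last configuration is exact. In particular, certified runs are exact. The next lemma is an abstract form of Jan\v{c}ar's device.

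\begin{lemma}\label{lem:mark}
From a $d$-VASS $\B$ with checkpoints and a state $\mathit{halt}$, one can compute $d$-VASS $\V$ and $\V'$, whose states include those of $\B$ and a new state $\mathit{end}$, such that:
\begin{enumerate}
\item for each configuration $s$ of $\B$, the sets $\Reach_\V(s)$ and $\Reach_{\V'}(s)$ differ if and only if $\B$ has a certified run from $s$ to the state $\mathit{halt}$; both are finite if $\Reach_\B(s)$ is;
\item for each state $q$ of $\B$, the reachability relations of $\V$ and $\V'$ from $q$ to $\mathit{end}$ differ if and only if $\B$ has a certified run from the state $q$ to the state $\mathit{halt}$;
\item $\V'$ is $\V$ with one transition deleted, and $\V$ decrements only counters that $\B$ decrements or names in a checkpoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\B$ and a disjoint copy of it, with states written $\bar q$. For each checkpoint on a counter $\vr c$ that leads from $p$ to $q$, add a path of two transitions from $p$ to $\bar q$ through a fresh state, which decrements $\vr c$ and then increments it. This path is available exactly when passing the checkpoint would violate it. Hence, from a configuration $s$ of $\B$, the configuration $\bar q(\mathbf v)$ is reachable if and only if $\B$ has an inexact run from $s$ to $q(\mathbf v)$.

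Obtain $\V'$ by adding a transition with zero effect from $\overline{\mathit{halt}}$ to $\mathit{end}$. Obtain $\V$ by also adding one from $\mathit{halt}$ to $\mathit{end}$. No transition leaves $\mathit{end}$. So the configurations reachable from $s$ in $\V$ but not in $\V'$ are those $\mathit{end}(\mathbf v)$ for which $\B$ has a run, but no inexact run, from $s$ to $\mathit{halt}(\mathbf v)$. All three statements follow.
\end{proof}

Since $\V'$ is a subsystem of $\V$, all our lower bounds hold for containment as well.

\para{Minsky Machines}
A \emph{Minsky machine} has finitely many locations, among them an initial and a halting one, and two counters. Each transition increments a counter, decrements a positive counter, or tests that a counter is zero. The machine \emph{halts on $m$} if it can get from the initial location with counters $(m,0)$ to the halting location. Every Turing machine can be simulated by a Minsky machine, with an elementary encoding of inputs and an elementary slowdown~\cite[Chapter~14]{Minsky67}. In particular, for some fixed Minsky machine it is undecidable whether it halts on a given~$m$.

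\para{Fast-Growing Classes}
Let $F_0(n) = n+1$ and $F_{k+1}(n) = F_k^{n+1}(n)$, where superscripts on functions denote iteration. For $d \geq 3$, let $\mathcal F_{d-1}$ be the class of functions computable in time bounded by a fixed iterate of $F_{d-1}$. The class $\FF_d$ consists of the problems decidable in time $F_d(p(n))$ for some $p \in \mathcal F_{d-1}$, and completeness refers to many-one reductions in $\mathcal F_{d-1}$~\cite{Schmitz16}. Every elementary function $E$ is bounded by some iterate $F_2^c$, and then
\begin{equation}\label{eq:absorb}
E(F_d(n)) \ \leq\ F_{d-1}^{c+n+1}(n) \ \leq\ F_d(n+c).
\end{equation}

\section{Undecidability for Sets}\label{sec:sets}

\begin{theorem}\label{th:sets}
Set equality is undecidable for $4$-VASS. This holds for two fixed $4$-VASS that differ in one transition and never decrement two of their counters, the only input being the initial value of one counter.
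\end{theorem}

Coding the $i$-th of $k$ states by $i$ and $k-i$ tokens on two extra places gives the following.

\begin{corollary}
Equality of reachability sets is undecidable for Petri nets with six places, at most four of which are unbounded.
\end{corollary}

Two decremented counters are necessary in Theorem~\ref{th:sets}, whatever the dimension. If there is only one, a pushdown automaton can keep it on the stack, output the increments of the other counters, and finally output the stack. The reachability set is then effectively semilinear by Parikh's theorem~\cite{Parikh66}, and equality is decidable.

\para{Two Fractions}
Throughout this section and the next, let
\[
g = \frac92, \qquad h = \frac43, \qquad \text{so that} \quad 1 < h < g < gh = 6.
\]
A \emph{fraction automaton} has finitely many locations, among them $\mathit{init}$ and $\mathit{halt}$, and a register holding a positive integer. Its edges have the form $(\ell,e,f,\ell')$ with $0 \leq e \leq 5$ and $f \in \{g,h\}$. Such an edge leads from $(\ell,X)$ to $(\ell',fX)$ provided that $X \equiv e \pmod 6$ and $fX$ is an integer. The automaton \emph{halts from $X$} if it can get from $(\mathit{init},X)$ to the location $\mathit{halt}$.

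Computing by multiplying with fractions goes back to Minsky~\cite{Minsky67} and Conway~\cite{Conway87}. The point of the next lemma is that two fractions are enough, even though both exceed~$1$.

\begin{lemma}\label{lem:fractions}
From a Minsky machine one can compute a fraction automaton that, for every $m$, halts from $8^{3^m}$ if and only if the machine halts on $m$. If the machine halts within $t$ steps, then the automaton can halt within $8 \cdot 3^m \cdot 160^t$ steps.
\end{lemma}

\para{Construction of $\B_\A$}
Let $\A$ be a fraction automaton. The $4$-VASS $\B_\A$ has counters $\vr x, \vr y, \vr u, \vr v$, and its states include the locations of $\A$. For each edge $(\ell,e,f,\ell')$, it leads from $\ell$ to $\ell'$ through a fresh copy of $\mathrm{Mult}(e,f)$, followed by \add{u}{1} if $f = g$ and by \add{v}{1} if $f = h$.

\begin{claim}\label{cl:sim}
$\B_\A$ has a certified run from $\mathit{init}(X,0,0,0)$ to the state $\mathit{halt}$ if and only if $\A$ halts from~$X$.
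\end{claim}
\begin{proof}
By the second part of Claim~\ref{cl:mult} and induction, the exact runs from $\mathit{init}(X,0,0,0)$ that end in a location correspond to the computations of $\A$ from $(\mathit{init},X)$. At each location, $\vr x$ holds the register and $\vr y = 0$.

By the first part of Claim~\ref{cl:mult}, every run from $\mathit{init}(X,0,0,0)$ to a location ends with
\[
\vr x + \vr y \ \leq\ X \cdot g^{\vr u} \cdot h^{\vr v},
\]
with equality if and only if the run is exact. Exactness is thus determined by the last configuration, so all these exact runs are certified.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sets}]
Fix a Minsky machine with an undecidable halting problem. Let $\A$ be given by Lemma~\ref{lem:fractions}, and let $\V$, $\V'$ be obtained from $\B_\A$ by Lemma~\ref{lem:mark}. They differ in one transition and never decrement $\vr u$ or $\vr v$. By Claim~\ref{cl:sim}, their reachability sets from $\mathit{init}(8^{3^m},0,0,0)$ differ if and only if the machine halts on~$m$.
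\end{proof}

\section{$\FF_d$-completeness for Finite Sets}\label{sec:finite}

\begin{theorem}\label{th:finite}
For every fixed $d \geq 4$, finite set equality for $d$-VASS is $\FF_d$-complete.
\end{theorem}

Membership comes from a bound on finite reachability sets. Bounds of this kind are due to Howell, Rosier, Huynh and Yen~\cite{HRHY86}; the appendix proves the form that we need. The \emph{norm} of a configuration or transition is the sum of the absolute values of the entries of its vector.

\begin{proposition}\label{prop:size}
Let $\V = (Q,T)$ be a $d$-VASS with $d \geq 2$, and let $M \geq 1$ bound the norms of $s$ and of all transitions. If $\Reach_\V(s)$ is finite, then its elements have norm at most $F_d(|Q| \cdot (M+d))$.
\end{proposition}

For fixed $d$, both sets can be listed in time polynomial in this bound and in the input size. As $M$ is at most exponential, inequality~\eqref{eq:absorb} puts the problem in $\FF_d$. The rest of the section proves hardness.

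\para{Generating a Budget}
Algorithm~\ref{alg:fast} is the usual nesting of loops for fast-growing functions (cf.~\cite{MM81}). The fragment $\mathcal P_k$ uses the counters $\vr c_0, \ldots, \vr c_k$.

\begin{algorithm}[H]
\caption{Fragments $\mathcal P_1$ (left) and $\mathcal P_{k+1}$ for $k \geq 1$ (right).}
\label{alg:fast}
\begin{minipage}[t]{0.42\linewidth}
\begin{algorithmic}[1]
\State \lp \sub{c_0}{1} \quad \add{c_1}{1}
\State \lp \sub{c_1}{1} \quad \add{c_0}{2}
\State \add{c_0}{1}
\end{algorithmic}
\end{minipage}
\begin{minipage}[t]{0.56\linewidth}
\begin{algorithmic}[1]
\State \lp \sub{c_0}{1} \quad \add{c_1}{1}
\State \lp \sub{c_1}{1} \quad \add{c_0}{1} \quad \add{c_{\mathit{k}+1}}{1}
\State \add{c_{\mathit{k}+1}}{1}
\Loop
\State \sub{c_{\mathit{k}+1}}{1}
\State $\mathcal P_k$
\EndLoop
\end{algorithmic}
\end{minipage}
\end{algorithm}

By induction on $k$, the fragment $\mathcal P_k$ has a run from $(n,0,\ldots,0)$ to $(F_k(n),0,\ldots,0)$. It has no infinite run from any valuation, because every loop decrements a counter that its body never increments.

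\para{Construction of $\mathcal C$}
Let $\A$ be a fraction automaton, $X \geq 1$ and $n \in \N$. Give the counters $\vr c_0, \vr c_1, \vr c_2, \vr c_3$ the additional names $\vr x, \vr y, \vr u, \vr v$. Let $\B^-_\A$ be $\B_\A$ with the increments of $\vr u$ and $\vr v$ turned into decrements. The $d$-VASS $\mathcal C$ in Algorithm~\ref{alg:C} is started with all counters zero.

\begin{algorithm}[H]
\caption{Program $\mathcal C$.}
\label{alg:C}
\begin{algorithmic}[1]
\State \add{c_0}{n}
\State $n+1$ consecutive copies of $\mathcal P_{d-1}$ \label{l:gen}
\State for each counter $\vr c \neq \vr y$ in turn: \quad \lp \sub{c}{1} \quad \add{y}{1} \label{l:collect}
\State \lp \sub{y}{1} \quad \add{u}{1} \quad \add{v}{1} \label{l:budget}
\State \expect{x}; \quad \expect{y} \label{l:clean}
\State \add{x}{X}
\State $\B^-_\A$, entered at $\mathit{init}$
\end{algorithmic}
\end{algorithm}

Each simulated edge of $\A$ decreases $\vr u + \vr v$, so $\mathcal C$ has no infinite run. By K\"onig's lemma its reachability set is finite. Let $N$ be the largest sum of counters attainable at the end of line~\ref{l:gen}. Then $N \geq F_{d-1}^{n+1}(n) = F_d(n)$; we shall not need its precise value. Put
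\[
\Phi \ =\ (\vr x + \vr y) \cdot g^{\vr u} \cdot h^{\vr v}.
\]

\begin{claim}\label{cl:budget}
Every run enters $\B^-_\A$ with $\Phi \leq X \cdot 6^N$, and in case of equality it has been exact so far. Some run enters $\B^-_\A$ with $(\vr x,\vr y,\vr u,\vr v) = (X,0,N,N)$, and thus attains equality.
\end{claim}
\begin{proof}
Let line~\ref{l:budget} be iterated $j$ times. Before that line, the counters sum to at most $N$. Hence, on entering $\B^-_\A$, the numbers $i_1 = \vr x + \vr y - X$, $i_2 = \vr u - j$ and $i_3 = \vr v - j$ are nonnegative and sum to at most $N-j$. Since $X + i_1 \leq X g^{i_1}$ and $h < g < 6$,
\[
\Phi \ =\ (X+i_1) \cdot 6^j \cdot g^{i_2} h^{i_3} \ \leq\ X \cdot 6^j \cdot g^{N-j} \ \leq\ X \cdot 6^N.
\]
Equality requires $j = N$. Then $i_1 = 0$, so both checkpoints in line~\ref{l:clean} were respected. For the last statement, attain the sum $N$ and exhaust the loops in lines \ref{l:collect} and~\ref{l:budget}.
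\end{proof}

\begin{claim}\label{cl:C}
If $\A$ can halt from $X$ within $F_d(n)$ steps, then $\mathcal C$ has a certified run from its initial configuration to the state $\mathit{halt}$. If $\A$ does not halt from $X$, then it has none.
\end{claim}
\begin{proof}
By Claim~\ref{cl:mult}, simulating an edge in $\B^-_\A$ never increases $\Phi$, and preserves it if and only if that part of the run is exact. A halting computation of at most $F_d(n) \leq N$ steps can be simulated exactly from $(X,0,N,N)$, and this ends with $\Phi = X \cdot 6^N$. Any run to the same configuration must enter $\B^-_\A$ with $\Phi = X \cdot 6^N$, by Claim~\ref{cl:budget}, and must preserve $\Phi$ along every edge. So any such run is exact.

Conversely, an exact run enters $\B^-_\A$ with $\vr x = X$ and $\vr y = 0$, and then follows a computation of $\A$ from $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
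Let a language $L$ be decidable in time $F_d(p(|w|))$, where $p \in \mathcal F_{d-1}$ and, without loss of generality, $p(k) \geq k$ for all $k$. There are a Minsky machine and an elementary encoding $w \mapsto m$ with the following property. If $w \notin L$, the machine does not halt on $m$. If $w \in L$, it halts in time elementary in $F_d(p(|w|))$.

Let $\A$ be given by Lemma~\ref{lem:fractions}, and let $X = 8^{3^m}$. If $w \notin L$, then $\A$ does not halt from $X$. If $w \in L$, then by~\eqref{eq:absorb} it can halt within $F_d(n)$ steps, where $n = p(|w|)+c$ for a constant $c$ that depends only on $L$. Apply Lemma~\ref{lem:mark} to the resulting $\mathcal C$. By Claim~\ref{cl:C}, we obtain two $d$-VASS whose reachability sets are finite, and differ if and only if $w \in L$. The reduction is in $\mathcal F_{d-1}$, and $\FF_d$ is closed under complement.
\end{proof}

\section{Undecidability for Relations}\label{sec:relations}

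\begin{theorem}\label{th:relations}
Relation equality is undecidable for $3$-VASS.
\end{theorem}

Reachability relations of $2$-VASS are effectively semilinear~\cite{LS04}, and adding unused counters does not affect equality. The threshold is therefore determined.

\begin{corollary}
Relation equality for $d$-VASS is decidable if and only if $d \leq 2$.
\end{corollary}

\para{One Fraction, with Rounding}
For an integer $b \geq 2$, let $a = 3b-1$ and define
\[
G(x) \ =\ \Big\lceil \frac ab\, x \Big\rceil \ =\ 3x - \Big\lfloor \frac xb \Big\rfloor \qquad (x \in \N).
\]
Thus $G(e + jb) = 3e + ja$ for $0 \leq e < b$. The function $G(x) - x$ is strictly increasing and has value $2$ at $x = 1$. Consequently
\begin{equation}\label{eq:grow}
G^i(x) + 2(j-i) \ \leq\ G^j(x) \qquad \text{for } x \geq 1 \text{ and } i \leq j.
\end{equation}
The \emph{trace} $\tr_t(x)$ lists the residues met during $t$ iterations of $G$, from the last to the first. It is the word $w_0 \cdots w_{t-1}$ with $w_n = G^{t-1-n}(x) \bmod b$. The following lemma is the arithmetic core of the proof.

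\begin{lemma}\label{lem:square}
From a Turing machine one can compute $b \geq 2$ and regular languages $L_1$, $L_2$ over $\{0,\ldots,b-1\}$, all of whose words begin with $1$, such that the machine halts on the empty tape if and only if there are $X, s, Y, t \in \N$ with
\begin{equation}\label{eq:main}
b \cdot \big(G^s(X)\big)^2 = G^t(Y), \qquad \tr_s(X) \in L_1, \qquad \tr_t(Y) \in L_2.
\end{equation}
\end{lemma}

Traces of $0$ consist of zeros, so every solution of~\eqref{eq:main} has $X, Y \geq 1$.

\para{The Components}
Algorithm~\ref{alg:parts} shows two fragments. The first computes $G$ weakly. The second is a weak squaring, whose invariant is like that of the quadratic pairs in~\cite{CO22}. We write valuations in the order $(\vr x,\vr y,\vr z)$.

\begin{algorithm}[H]
\caption{Fragments $\mathrm{Up}(e)$ for $0 \leq e < b$ (left) and $\mathrm{Square}$ (right).}
\label{alg:parts}
\begin{minipage}[t]{0.40\linewidth}
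\begin{algorithmic}[1]
\State \lp \sub{x}{1} \quad \add{y}{1}
\State \expect{x}
\State \add{x}{3e} \quad \sub{y}{e}
\State \lp \add{x}{a} \quad \sub{y}{b}
\State \expect{y}
\end{algorithmic}
\end{minipage}
\begin{minipage}[t]{0.58\linewidth}
\begin{algorithmic}[1]
\Loop
\State \sub{x}{1} \quad \add{z}{b}
\State \lp \sub{x}{1} \quad \add{y}{1} \quad \add{z}{b}
\State \expect{x}
\State \lp \add{x}{1} \quad \sub{y}{1} \quad \add{z}{b}
\State \expect{y}
\EndLoop
\State \expect{x}; \quad \expect{y}
\end{algorithmic}
\end{minipage}
\end{algorithm}

\begin{claim}\label{cl:up}
A run of $\mathrm{Up}(e)$ that starts with $\vr x + \vr y = S$ ends with $\vr x + \vr y \leq G(S)$, with equality if and only if it is exact. An exact run exists if and only if $e = S \bmod b$, and it ends with $\vr x = G(S)$ and $\vr y = 0$.
\end{claim}
\begin{proof}
Let the second loop be iterated $j$ times, and put $S' = e + jb \leq S$. The final sum is $S + G(S') - S'$. This is at most $G(S)$, with equality if and only if $S' = S$. In turn, $S' = S$ says that the first loop emptied $\vr x$ and that $\vr y$ was then emptied, which is exactness. It can be achieved precisely when $e = S \bmod b$.
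\end{proof}

\begin{claim}\label{cl:sq}
A run of $\mathrm{Square}$ that starts with $\vr x + \vr y + \vr z = S$ ends with $\vr x + \vr y + \vr z \leq bS^2$. If it starts in $(S,0,0)$, then equality holds if and only if it is exact. An exact run from $(S,0,0)$ exists, and it ends in $(0,0,bS^2)$.
\end{claim}
\begin{proof}
Let $\Psi = b(\vr x+\vr y)^2 + \vr z$. Initially $\Psi \leq bS^2$, with equality in $(S,0,0)$. At the end $\vr x + \vr y + \vr z \leq \Psi$, with equality if and only if $\vr x = \vr y = 0$, since $b \geq 2$.

Consider an iteration of the outer loop that starts with $\vr x + \vr y = k$. It lowers $b(\vr x+\vr y)^2$ by $b(2k-1)$. It raises $\vr z$ by $b(1+j_1+j_2)$, where $j_1, j_2 \leq k-1$ count the iterations of the inner loops. So $\Psi$ does not increase, and it is preserved if and only if $j_1 = j_2 = k-1$. If the iteration starts with $\vr y = 0$, this holds if and only if it respects both checkpoints, and then it also ends with $\vr y = 0$. The claim follows by induction on the number of iterations.
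\end{proof}

Let $\mathrm{Down}(e)$ be obtained from $\mathrm{Up}(e)$ by reversing the order of the lines, negating all updates, and replacing $\vr y$ by $\vr z$. Up to this renaming, its runs are those of $\mathrm{Up}(e)$ read backwards. Suppose that a run of $\mathrm{Down}(e)$ changes $\vr x + \vr z$ from $S$ to $S'$. By Claim~\ref{cl:up},
\begin{equation}\label{eq:down}
S \leq G(S'), \quad \text{with equality if and only if the run is exact,}
\end{equation}
and in the exact case $e = S' \bmod b$. Conversely, for this $e$ there is an exact run that takes $(\vr x,\vr z)$ from $(G(S'),0)$ to $(S',0)$.

\para{Construction of $\mathcal D$}
Take $b$, $L_1$, $L_2$ from Lemma~\ref{lem:square}. The $3$-VASS $\mathcal D$ in Algorithm~\ref{alg:D} starts in a state $\mathit{init}$ and ends in a state $\mathit{halt}$. To \emph{follow} a regular language means to go from an initial to an accepting state of a finite automaton for it, executing a fresh copy of the given fragment on every transition.

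\begin{algorithm}[H]
\caption{Program $\mathcal D$.}
\label{alg:D}
\begin{algorithmic}[1]
\State follow the reversal of $L_1$, executing for each letter $e$: \quad \sub{z}{1}; \ $\mathrm{Up}(e)$ \label{l:write}
\State \expect{z} \label{l:written}
\State $\mathrm{Square}$ \label{l:square}
\State \lp \sub{z}{1} \quad \add{x}{1} \quad \add{y}{2} \label{l:copy}
\State \expect{z} \label{l:copied}
\State follow $L_2$, executing for each letter $e$: \quad \sub{y}{1}; \ $\mathrm{Down}(e)$ \label{l:read}
\end{algorithmic}
\end{algorithm}

Errors in multiplications lower the result, whereas errors in divisions raise it, so the two kinds could cancel. Line~\ref{l:copy} prevents this. An earlier error reduces $\vr y$, and with it the number of divisions that can be performed on the way to a given final value of~$\vr y$.

\begin{claim}\label{cl:sound}
If $\mathcal D$ has an exact run from $\mathit{init}$ to $\mathit{halt}$, then~\eqref{eq:main} has a solution.
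\end{claim}
\begin{proof}
Let $X$ and $s$ be the initial values of $\vr x + \vr y$ and $\vr z$. By line~\ref{l:written}, exactly $s$ letters are read in line~\ref{l:write}, and $s \geq 1$ because words of $L_1$ are nonempty. By Claim~\ref{cl:up}, $\tr_s(X) \in L_1$ and the run arrives at $(G^s(X),0,0)$. By Claim~\ref{cl:sq}, it continues to $(0,0,N)$ with $N = b \cdot (G^s(X))^2$, and then to $(N,2N,0)$. Let $t$ letters be read in line~\ref{l:read}, and let $Y$ be the final value of $\vr x + \vr z$. By~\eqref{eq:down}, $N = G^t(Y)$ and the word read is $\tr_t(Y)$.
\end{proof}

\begin{claim}\label{cl:complete}
If~\eqref{eq:main} has a solution, then $\mathcal D$ has a certified run from $\mathit{init}$ to $\mathit{halt}$.
\end{claim}
\begin{proof}
Put $S = G^s(X)$ and $N = bS^2 = G^t(Y)$. By~\eqref{eq:grow} we have $t \leq N$. So exact runs of the components combine into a run
\[
\text{from } \ \mathit{init}(X,0,s) \ \text{ to } \ \mathit{halt}(Y,\,2N-t,\,0).
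\]
Consider an arbitrary run between these two configurations. We show that it is exact.

Suppose that it reads $i \leq s$ letters in line~\ref{l:write}. By Claim~\ref{cl:up} and~\eqref{eq:grow}, the sum of the counters is then at most
\[
G^i(X) + (s-i) \ \leq\ S - (s-i).
\]
This sum can equal $S$ only if $i = s$ and every copy of $\mathrm{Up}$ was run exactly, and then the valuation is $(S,0,0)$. By Claim~\ref{cl:sq}, the valuation $(x_1,y_1,z_1)$ after line~\ref{l:square} therefore satisfies
\begin{equation}\label{eq:mid}
x_1 + y_1 + z_1 \leq N, \quad \text{with equality only if the run has been exact so far.}
\end{equation}

Let line~\ref{l:copy} be iterated $N - \delta$ times. Then $N - \delta \leq z_1$, so $\delta \geq 0$ and $y_1 \leq \delta$. Hence line~\ref{l:read} starts with
\[
\vr x + \vr z \ \geq\ N - \delta \qquad \text{and} \qquad \vr y \ =\ y_1 + 2(N-\delta) \ \leq\ 2N - \delta.
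\]
As it ends with $\vr y = 2N - t$, the number $t'$ of letters that it reads is at most $t - \delta$. As it ends with $\vr x + \vr z = Y$, inequalities \eqref{eq:down} and~\eqref{eq:grow} give
\[
N - \delta \ \leq\ G^{t'}(Y) \ \leq\ G^t(Y) - 2(t-t') \ \leq\ N - 2\delta.
\]
Thus $\delta = 0$ and $t' = t$. It follows that $(x_1,y_1,z_1) = (0,0,N)$, and by~\eqref{eq:mid} the run is exact up to and including line~\ref{l:copied}. Finally, line~\ref{l:read} takes $\vr x + \vr z$ from $G^t(Y)$ to $Y$ in $t$ steps. Since $G$ is strictly increasing, equality holds in~\eqref{eq:down} at each step. So this part of the run is exact too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:relations}]
By Lemma~\ref{lem:square} and Claims \ref{cl:sound} and~\ref{cl:complete}, the given Turing machine halts if and only if $\mathcal D$ has a certified run from $\mathit{init}$ to $\mathit{halt}$. Lemma~\ref{lem:mark} yields two $3$-VASS whose reachability relations from $\mathit{init}$ to $\mathit{end}$ differ exactly in that case.
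\end{proof}

\section{Conclusion}

Certifying many weak multiplications by one comparison, a technique devised for lower bounds on reachability, also gives undecidability in very small dimensions. It determines the decidability of relation equality in every dimension. For all $d \geq 4$, it also determines the decidability of set equality and the complexity of its finite version.

We have not settled set equality in dimension~$3$, nor the complexity of its finite version there. The construction of Section~\ref{sec:relations} obtains its digits from the input vector. With a fixed input, they would come from a single orbit of a map $x \mapsto \lceil \frac ab x \rceil$, and such orbits are poorly understood even for $\frac32$, the case of Mahler's problem on $Z$-numbers~\cite{Mahler68}. We suspect that the remaining case depends on number theory of this kind.

\appendix

\section{Missing proofs}

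\begin{proof}[Proof of Claim~\ref{cl:mult}]
The first two lines preserve $\vr x + \vr y$. If the second loop is iterated $j$ times, then $jb \leq S$ and the final sum is $S + j(a-b) \leq \frac ab S$. Equality means $jb = S$. This holds if and only if $\vr x = 0$ before the second loop and $\vr y = 0$ after it. From $(S,0)$, the first condition can be met exactly when $S \equiv e \pmod 6$, and then the second exactly when $b \mid S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fractions}]
For integers $s \geq 1$ and $r \geq 2s$, let $[s,r]$ denote the sequence of multiplications $(gh)^{r-2s}\, g^{r+s}$, performed from left to right. Its product is
\[
6^{r-2s} \cdot (9/2)^{r+s} \ =\ 27^r / 8^s .
\]
It can be performed from any $X$ divisible by $8^s$. Indeed, $gh$ can be performed from any even number, and after $r-2s$ such pairs the register is divisible by $2^{r+s}$. The sequence $hhh$ has product $8^2/27$ and can be performed from any $X$ divisible by $27$.

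Put $p_1 = 3$ and $p_2 = 5$. A \emph{code} of counter values $(c_1,c_2)$ is any number $n = 2^k 3^{c_1} 5^{c_2}$. Assign triples $(e,s,\rho)$ to the operations on counter $i$ as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
operation & $e$ & $s$ & $\rho$ \\ \hline
increment & $1$ & $1$ & $16\,p_i$ \\
decrement & $p_i$ & $p_i$ & $16/p_i$ \\
zero test & any of $1,\ldots,p_i-1$ & $p_i$ & $16$
\end{tabular}
\end{center}
In each case $\rho \geq 2$, and $\rho e$ and $\rho s$ are integers. If $n$ is a code, then an operation is enabled if and only if $n = e + js$ for one of its triples and some $j \geq 0$. In that case $2\rho n \leq 160\,n$ is a code of the updated counters.

The locations of the automaton include those of the machine, with the same initial and halting locations. For each transition from $\ell$ to $\ell'$, and each triple of its operation, connect $\ell$ to $\ell'$ by the following \emph{block}, using fresh intermediate locations:
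\begin{enumerate}
\item require $3 \nmid X$, and perform $[e,\rho e]$;
\item perform $[s,\rho s]$ any number of times;
\item require $2 \nmid X$, and perform $hhh$;
\item perform $hhh$ any number of times.
\end{enumerate}
Each multiplication is represented by six parallel edges, one for each residue modulo $6$. A requirement deletes, among the edges of the next multiplication, those whose residues violate it.

Suppose that a block is entered with $X = 8^n$, where $n$ is a code. After $j$ repetitions in step~2,
\[
X \ =\ 8^{\,n-e-js} \cdot 27^{\,\rho(e+js)}.
\]
This is an odd integer only if $n = e+js$. So step~3 can be passed only if the operation is enabled, and it is then reached with $X = 27^{\rho n}$. After $j' \geq 1$ executions of $hhh$ in total, $X = 8^{2j'} \cdot 27^{\rho n - j'}$. If another block follows, its first requirement forces $j' = \rho n$, that is, $X = 8^{2\rho n}$. By induction, a halting computation from $8^{3^m}$ yields a halting computation of the machine on~$m$.

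Conversely, if the operation is enabled, these choices of $j$ and $j'$ give a legal passage through a block from $8^n$ to $8^{2\rho n}$. So a halting computation of $t$ steps is simulated by one that ends with $X = 8^n$, where $n \leq 3^m \cdot 160^t$. Every step of the automaton multiplies the register by at least $\frac43$, and $(\frac43)^8 > 8$. Hence it makes at most $8n$ steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
Order configurations with the same state componentwise. Consider a shortest run from $s$ to some reachable configuration. No configuration on it is greater than or equal to an earlier one. Equality would allow a shortcut, and a strict increase could be repeated to make $\Reach_\V(s)$ infinite.

Let $r_0 = s, r_1, \ldots, r_L$ be the \emph{records} of the run, that is, the configurations whose norm exceeds all earlier norms. The norm of $r_i$ is at most $n_i = (i+1)M$. A record cannot be below an earlier one, so the records are pairwise incomparable. It suffices to bound~$n_L$.

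A \emph{slice of dimension $k \geq 1$} is a set of configurations defined by fixing the state and all but $k$ counters. We construct finite multisets $C_0, \ldots, C_L$ of slices such that $C_i$ covers $r_i, \ldots, r_L$. Let $C_0$ consist of the $|Q|$ slices of dimension $d$. To obtain $C_{i+1}$, choose a slice in $C_i$ that contains $r_i$, and let $k$ be its dimension.
\begin{itemize}
\item If $k = 1$, its elements are pairwise comparable, so it contains no later record. Delete it.
\item If $k \geq 2$, each later record in it is smaller than $r_i$ on some free counter. Replace it by the slices that fix one free counter to a value below its value in $r_i$. There are at most $n_i$ of them, each of dimension $k-1$.
\end{itemize}

Define $H_1(n) = n+M$ and $H_{k+1}(n) = H_k^{n+1}(n)$. These functions are increasing and satisfy $n < H_k(n) \leq H_{k+1}(n)$. Let $H_C$ be the composition of one copy of $H_k$ for each slice of dimension $k$ in $C$, with smaller dimensions applied first. We claim that
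\[
H_{C_{i+1}}(n_i + M) \ \leq\ H_{C_i}(n_i).
\]
If $k = 1$, the two sides are equal. If $k \geq 2$, write $H_{C_i} = U \circ H_k \circ W$, where $W$ accounts for all the slices of dimension less than $k$, say $j$ of them. Then $H_{C_{i+1}} \leq U \circ H_{k-1}^{n_i} \circ W$. With $w = W(n_i) \geq n_i + j$, we have
\[
H_{k-1}^{n_i}\big(W(n_i+M)\big) \ \leq\ H_{k-1}^{n_i+j+1}(n_i) \ \leq\ H_{k-1}^{w+1}(w) \ =\ H_k(w),
\]
which proves the claim. Therefore $n_L \leq H_{C_L}(n_L) \leq H_{C_0}(n_0) = H_d^{|Q|}(M)$.

It remains to compare $H_k$ with $F_{k-1}$. We use $F_1^m(n) = 2^m(n+1)-1$. First, $H_2(n) = (M+1)(n+1)-1 \leq F_1^M(n)$. Next, if $H_k \leq F_{k-1}^m$ with $k \geq 2$ and $m \geq 1$, then
\[
H_{k+1}(n) \ \leq\ F_{k-1}^{m(n+1)}(n) \ \leq\ F_k\big(m(n+1)-1\big) \ \leq\ F_k^{m+1}(n).
\]
Hence $H_d \leq F_{d-1}^{M+d}$, and $n_L \leq F_{d-1}^{|Q|(M+d)}(M) \leq F_d(|Q| \cdot (M+d))$.
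\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
We first show that traces are digit strings in base $\theta = a/b$. Such expansions were studied by Akiyama, Frougny and Sakarovitch~\cite{AFS08}, and part~(b) below is the analogue of Terras's observation on Collatz parity sequences~\cite{Terras76}.

Congruences modulo powers of $a$ are taken in the ring $\Z[1/b]$. Since $a$ and $b$ are coprime, on integers they have their usual meaning. For a word $w = w_0 \cdots w_{t-1}$ over $\{0,\ldots,b-1\}$, let $w(T)$ be the polynomial $\sum_n w_n T^n$.

\begin{claim}\label{cl:digits}
Let $w$ be a word of length $t$.
\begin{enumerate}
\item[(a)] If $w = \tr_t(x)$, then $b \cdot G^t(x) \equiv w(\theta) \pmod{a^t}$.
\item[(b)] $w = \tr_t(x)$ for some $0 \leq x < b^t$.
\item[(c)] If $N \in \N$ and $bN \equiv w(\theta) \pmod{a^t}$, then $N = G^t(Y)$ for some $Y \in \N$ with $\tr_t(Y) = w$.
\item[(d)] Let $f = \sum_n f_n T^n$ be an integer polynomial with $f(\theta) \equiv 0 \pmod{a^{m+1}}$ and $|f_n| < a$ for all $n \leq m$. Then $f_0 = \cdots = f_m = 0$.
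\end{enumerate}
\end{claim}
\begin{proof}
From $b \cdot G(x) = ax + (x \bmod b)$, induction gives $b \cdot G^t(x) = \theta^t b x + w(\theta)$ for $w = \tr_t(x)$. This proves~(a). It also shows that if $x$ and $x'$ have the same trace, then $\theta^t(x-x')$ is an integer, so $b^t \mid x - x'$. The $b^t$ numbers below $b^t$ thus have distinct traces, which proves~(b).

For~(c), take $x$ from~(b). By~(a), $N \equiv G^t(x) \pmod{a^t}$. Also $0 \leq G^t(x) < G^t(b^t) = a^t$, so $N = G^t(x) + ja^t$ for some $j \geq 0$. Put $Y = x + jb^t$. Then $G^i(Y) = G^i(x) + j a^i b^{t-i}$ for all $i \leq t$, so $Y$ is as required.

For~(d), suppose that $n \leq m$ is least with $f_n \neq 0$. Then $f_n \theta^n \equiv 0 \pmod{a^{n+1}}$, so $a \mid f_n$, a contradiction.
\end{proof}

\emph{Histories.} We use the standard comparison of a computation history with its shift. Take the Turing machine to have one tape, infinite to the right. Write configurations as words with the state attached to the scanned cell, padded with any number of blanks. Let $\Sigma$ consist of the letters of configurations and two new letters $\#$ and $\dashv$. Identify $\Sigma$ with a set of odd positive integers, and let $\sigma$ be the largest of them.

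Let $R$ be the language of words over $\Sigma \times (\Sigma \cup \{0\})$ whose two tracks have the form
\[
\begin{array}{cccccc}
C_0\,\# & C_1\,\# & \cdots & C_m\,\# & \dashv \\
0 \cdots 0 & D_0\,\# & \cdots & D_{m-1}\,\# & \alpha
\end{array}
\]
where $C_0$ is an initial configuration with empty tape, $C_m$ is a halting one, $\alpha \in \Sigma$, and each $D_i$ is a configuration that has the same length as $C_{i+1}$ and leads to it in one step. The language $R$ is effectively regular.

For $W \in \Sigma^+$ and $r \geq 1$, let $W^{(r)}$ be the word of pairs $(W_n, W_{n-r})$ for $0 \leq n < |W|$, where $W_n = 0$ for $n < 0$. If $W^{(r)} \in R$, then $D_0 \# \cdots D_{m-1} \#$ is a prefix of $W$, so $D_i = C_i$ for all $i < m$ and the machine halts. Conversely, a halting computation padded to a common length $r-1$ gives a word $W$ with $W^{(r)} \in R$.

\emph{The languages.} Put $c = (\sigma+1)^2$, which is even, and $b = 2c^2$. Encode a pair $(\alpha,\beta) \in \{0,\ldots,\sigma\}^2$ by the digit $\langle \alpha,\beta \rangle = 2\alpha + 2c\beta$. This encoding is injective, and its values are even and less than $c^2$. We extend it to words and languages letter by letter. Define
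\[
L_1 \ =\ 1\ 0^*\ c\ 0^*\ (\Sigma \setminus \{\dashv\})^*\ {\dashv}.
\]
Let $L_2$ consist of the words over $\{0,\ldots,b-1\}$ that begin with $1$ and, after reducing each digit modulo $c^2$, belong to
\[
1\ 0^*\ (2c)\ 0^*\ \langle R \rangle .
\]

\emph{Squaring a word of $L_1$.} Let $w = 1\ 0^{r-1}\ c\ 0^{k-r-1}\ W \in L_1$, where $1 \leq r < k$. Its length is $s = k + |W|$. Put $V_n = W_{n-k}$ for $k \leq n < s$, and $V_n = 0$ for all other $n \in \Z$. Then $w(T) = 1 + cT^r + \sum_n V_n T^n$. Let $\gamma_n$ be the coefficients of $w(T)^2$. We have $\gamma_0 = 1$ and, for $0 < n \leq 2k$,
\begin{equation}\label{eq:gamma}
\gamma_n \ =\ \big(2V_n + [n = 2k] \cdot V_k^2\big) \ +\ c \cdot \big(2V_{n-r} + 2\,[n = r]\big) \ +\ c^2 \cdot [n = 2r],
\end{equation}
where a condition in square brackets stands for $1$ if it is true and for $0$ otherwise. Both expressions in parentheses are at most $\sigma^2 + 2\sigma < c$. Hence $0 \leq \gamma_n < b$ for all $n \leq 2k$. Moreover, $\gamma_{2k}$ is odd, because $V_k$ is odd.

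If $s \leq 2k$, then by~\eqref{eq:gamma} the word $\gamma_0 \cdots \gamma_{s-1}$ reduces modulo $c^2$ to
\[
1\ 0^{r-1}\ (2c)\ 0^{k-r-1}\ \langle W^{(r)} \rangle .
\]
Neither $\langle W^{(r)} \rangle$ nor any word of $\langle R \rangle$ begins with $0$. So, provided that $s \leq 2k$,
\begin{equation}\label{eq:iff}
\gamma_0 \cdots \gamma_{s-1} \in L_2 \quad \Longleftrightarrow \quad W^{(r)} \in R.
\end{equation}

\emph{If the machine halts, then~\eqref{eq:main} has a solution.} Take $W$ and $r$ with $W^{(r)} \in R$, and choose $k > \max(r,|W|)$. The corresponding $w \in L_1$ has length $s \leq 2k$, so $w' = \gamma_0 \cdots \gamma_{s-1}$ belongs to $L_2$ by~\eqref{eq:iff}. By Claim~\ref{cl:digits}(b), there is $X$ with $\tr_s(X) = w$. Put $N = b \cdot (G^s(X))^2$. By Claim~\ref{cl:digits}(a),
\[
bN \ =\ \big(b \cdot G^s(X)\big)^2 \ \equiv\ w(\theta)^2 \ \equiv\ w'(\theta) \pmod{a^s}.
\]
Claim~\ref{cl:digits}(c) provides $Y$ with $G^s(Y) = N$ and $\tr_s(Y) = w'$. Take $t = s$.

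\emph{If~\eqref{eq:main} has a solution, then the machine halts.} Let $w = \tr_s(X) \in L_1$ and $w' = \tr_t(Y) \in L_2$, and define $r$, $k$, $W$, $\gamma_n$ from $w$ as above. Multiplying the equation in~\eqref{eq:main} by $b$ and applying Claim~\ref{cl:digits}(a) gives
\[
w(\theta)^2 \ \equiv\ w'(\theta) \pmod{a^{\min(s,t)}}.
\]
Put $n^* = \min(2k,\, s-1,\, t-1)$, which is positive. By Claim~\ref{cl:digits}(d) applied to $w(T)^2 - w'(T)$, we have $w'_n = \gamma_n$ for all $n \leq n^*$. All digits of $w'$ after the first are even, whereas $\gamma_{2k}$ is odd. Hence $n^* < 2k$, and $n^*$ is one of $s-1$ and $t-1$.

Call a digit \emph{final} if it is congruent modulo $c$ to twice the letter $\dashv$. By~\eqref{eq:gamma}, for $0 < n < 2k$ the digit $\gamma_n$ is final if and only if $n = s-1$. By the definition of $R$, the digit $w'_n$ is final if and only if $n = t-1$. Since $\gamma_{n^*} = w'_{n^*}$, we conclude that $n^* = s-1 = t-1$. Thus $s \leq 2k$ and $\gamma_0 \cdots \gamma_{s-1} = w' \in L_2$. By~\eqref{eq:iff}, $W^{(r)} \in R$, so the machine halts.
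\end{proof}

\end{document}
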